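\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\INT}{\mathrm{INT}}
\newcommand{\VAL}{\mathrm{VAL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Integrals and valuations by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short constructive proof of the theorem of Coquand and Spitters that
the integrals on a Riesz space with strong unit and the valuations on its
spectrum form homeomorphic locales. One argument, which iterates the map
$h\mapsto |h|-r$, shows both that the integral of a valuation is additive and
that its values are Dedekind reals.
\end{abstract}

\section{Introduction}

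Our aim is to simplify the proof of the constructive Riesz representation
theorem of Coquand and Spitters~\cite{CS}. Let $R$ be a Riesz space with a
strong unit. The theorem says that the geometric theory $\INT$ of integrals on
$R$ and the geometric theory $\VAL$ of valuations on the spectrum of $R$ are
biinterpretable, so that they present the same compact completely regular
locale. We prove this statement under the same hypotheses, and likewise without
excluded middle, choice or power sets.

The hard direction goes from a valuation $\mu$ to an integral $I_\mu$, and it
meets two obstacles. The first is additivity: the axioms for $\mu$ speak about
joins and meets, and we need a conclusion about sums. The second is that $\mu$
takes values in the \emph{lower} reals, which are approximated only from below,
whereas $I_\mu(f)$ has to be a \emph{Dedekind} real. In~\cite{CS} the first is
overcome by a theory of formal simple functions, and the second by a pointfree
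form of Bishop's profile theorem. We need neither.

\subsection{Folding}

Define $I_\mu(f)$, as a lower real, by adding up the measures of the level sets
of $f$. It is then evident that $I_\mu(f)+I_\mu(g)$ is unchanged by the moves
\[
 (f,g)\mapsto(f\vee g,\,f\wedge g),\qquad (f,g)\mapsto(f-r,\,g+r),
\]
where $r$ is a constant. These moves also preserve $f+g$. Performed in
succession, they replace $h=(f-g)/2$ by $|h|-r$, and this folds the interval
$[-2r,2r]$ onto $[-r,r]$. After enough folds both members of the pair are as
close as we like to $(f+g)/2$. Hence $I_\mu(f)+I_\mu(g)$ depends only on $f+g$,
which gives additivity. The second obstacle has now disappeared as well: since
$I_\mu(f)+I_\mu(-f)=0$, the lower approximations to $I_\mu(-f)$ supply the upper
approximations to $I_\mu(f)$.

\subsection{Overview}

Sections~\ref{sec:prelim} and~\ref{sec:statement} set up the two theories and
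the translations between them. The facts recalled there are known, and we
include their short proofs so as not to depend on any lemma of~\cite{CS}. The
proof of the theorem is Section~\ref{sec:proof}.

\subsection{Notation}

Elements of $R$ are called $a,b,f,g,h$, rationals $p,q,r,s,t,\varepsilon$, and
integers $j,k,m,n,N$. A rational $r$ also stands for the element $r1$ of $R$. A
map $F$ on a lattice is \emph{modular} if
$F(x)+F(y)=F(x\vee y)+F(x\wedge y)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lower reals and Dedekind reals}

A \emph{lower real} $u$ is a set of rationals which is inhabited, is closed
downwards, and contains above each of its elements a larger one. We write $p<u$
for $p\in u$ and identify $r$ with $\{p\mid p<r\}$. \emph{Upper reals} are dual.
The order is inclusion, suprema of inhabited families are unions, and sums and
positive rational multiples are formed elementwise. We use three immediate
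facts: a rational summand can be cancelled; addition commutes with suprema of
increasing sequences; and $u\le v$ as soon as $u\le v+\varepsilon$ for all
$\varepsilon>0$.

A \emph{Dedekind real} consists of a lower real $u$ and an upper real $U$ such
that each element of $u$ is less than each element of $U$, and $s<t$ implies
$s\in u$ or $t\in U$. It is determined by $u$, and its order and addition are
those of lower reals. So we regard being Dedekind as a property of $u$.

\begin{lemma}\label{lem:dedekind}
If $u$ and $v$ are lower reals with $u+v=0$, then $u$ is Dedekind.
\end{lemma}

\begin{proof}
Put $U=\{t\mid -t<v\}$. If $s<u$ and $t\in U$, then $s-t<u+v=0$. If $s<t$, then
$s-t=p+q$ for some $p<u$ and $q<v$. The order of $\Q$ is decidable, so $s\le p$
or $-t\le q$. Thus $s<u$ or $t\in U$.
\end{proof}

\subsection{Theories and locales}\label{sec:logic}

A propositional geometric theory $T$ presents a locale, whose opens are the
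joins of finite meets of generators, taken up to provable equivalence. A
\emph{translation} of $T'$ into $T$ assigns an open of $T$ to each generator of
$T'$. It is an \emph{interpretation} if it respects the axioms, and then it is
the same thing as a continuous map from the locale of $T$ to that of $T'$.

As in~\cite{CS}, we check translations by the standard method of generic
models~\cite[Sec.~4.5]{VickersSpaces}. A translation turns a model of $T$ into a
structure for $T'$. Suppose we prove constructively that this structure is a
model. The proof then applies in sheaves over $T$ to the generic model, in which
the truth value of each generator is that generator itself. There it says that
the translation respects the axioms. In the same way, two translations are
mutually inverse if their actions on models are proved constructively to be so.
In sheaves, $R$ is replaced by the constant sheaf on $R$. This is legitimate
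because the notion of Riesz space with strong unit is geometric, as are the
presentations built from $R$ below.

\subsection{The spectrum}

A \emph{Riesz space} is an ordered $\Q$-vector space whose order is a lattice.
We fix one, $R$, with a \emph{strong unit} $1$: each $f$ satisfies
$-n\le f\le n$ for some $n\ge1$. Put $f^+=f\vee0$ and $|f|=f\vee(-f)$. Recall
that the lattice $R$ is distributive, that translations and positive scalars
preserve $\vee$ and $\wedge$, that $|f|\ge0$, and that
$f+g=(f\vee g)+(f\wedge g)$. It follows that the \emph{truncation}
\[
 \tau(a):=a^+\wedge1=(a\wedge1)^+=(a\wedge1)-(a\wedge0)
\]
preserves $\vee$ and $\wedge$, and that
$\tau(a)\le\tau(a-\varepsilon)+\varepsilon$ for $\varepsilon>0$.

The distributive lattice $\Spec(R)$, with top $\top$ and bottom $\bot$, has
generators $D(a)$, read as `$a>0$', and relations
\begin{gather*}
 D(1)=\top,\qquad D(a)\wedge D(-a)=\bot,\qquad D(a+b)\le D(a)\vee D(b),\\
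 D(a)=\bot\ \text{ if } a\le0,\qquad D(a\vee b)=D(a)\vee D(b).
\end{gather*}
The \emph{spectrum} of $R$ is the locale presented by these relations together
with $D(a)=\bigvee_{s>0}D(a-s)$.

\begin{proposition}[Coquand~\cite{Coquand}]\label{prop:spec}
The map $D\colon R\to\Spec(R)$ is onto and preserves $\vee$ and $\wedge$.
Moreover $D(a)\le D(b)$ iff $a^+\le mb^+$ for some $m\ge1$. In particular
$D(ra)=D(a)$ for $r>0$.
\end{proposition}

\begin{proof}
The relations show that $D$ is monotone, that $D(a^+)=D(a)$ and that
$D(mb)\le D(b)$. This gives `if'. From $a=(a\wedge b)+(a-b)^+$ we get
$D(a)\le D(a\wedge b)\vee D(a-b)$, and symmetrically for $b$. Taking the meet
gives $D(a)\wedge D(b)\le D(a\wedge b)$. So $D$ preserves meets, and is
therefore onto. For `only if', note that `$a^+\le mb^+$ for some $m$' is a
preorder on $R$ compatible with $\vee$ and $\wedge$. Its quotient is a
distributive lattice, bounded by the classes of $0$ and $1$. The five relations
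hold there, since $(a\wedge-a)^+=0$ and $(a+b)^+\le2(a\vee b)^+$.
\end{proof}

\section{Statement of the representation theorem}\label{sec:statement}

\subsection{The locale of integrals}

\begin{definition}
An \emph{integral} is a monotone additive map $I$ from $R$ to the Dedekind reals
with $I(1)=1$. The theory $\INT$ has generators $P(f)$ and axioms
\begin{gather*}
 \textup{(I1)}\ P(1)=\top,\qquad
 \textup{(I2)}\ P(f)\wedge P(-f)=\bot,\\
 \textup{(I3)}\ P(f+g)\le P(f)\vee P(g),\qquad
 \textup{(I4)}\ P(f)=\bot\ \text{ if } f\le0,\\
 \textup{(Cont)}\ P(f)=\textstyle\bigvee_{s>0}P(f-s).
\end{gather*}
\end{definition}

Additive maps are $\Q$-linear, so integrals are just normalized positive linear
functionals.

\begin{proposition}[\cite{Coquand,CS}]\label{prop:int}
Reading $P(f)$ as $0<I(f)$ identifies the models of $\INT$ with the integrals.
The locale $\INT$ is compact and completely regular.
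\end{proposition}

\begin{proof}
By I3 and I4, $P$ is monotone. With I1 it follows that $P(r)$ is $\top$ for
$r>0$ and $\bot$ for $r\le0$. Applying I3 to $f=(f+g)+(-g)$ and using I2 gives
$P(f)\wedge P(g)\le P(f+g)$.

Given a model, put $I(f)=(\{p\mid P(f-p)\},\{q\mid P(q-f)\})$. These are a lower
and an upper real, by Cont and the strong unit. The last inequality and I3,
applied to $q-p=(f-p)+(q-f)$, show that they form a Dedekind real. The map $I$
is monotone and satisfies $I(1)=1$, $I(-f)=-I(f)$ and $I(f)+I(g)\le I(f+g)$.
Replacing $f,g$ by $-f,-g$ gives the reverse inequality. Conversely, for an
integral $I$ the predicate $0<I(f)$ satisfies the axioms, and it determines $I$
because $p<I(f)$ iff $0<I(f-p)$.

The ideals of the distributive lattice presented by I1--I4 form a compact frame.
The assignment $P(f)\mapsto\bigvee_{s>0}P(f-s)$ respects the five axioms, so it
maps the frame of $\INT$ into this one, and by Cont it has the left inverse
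$P(f)\mapsto P(f)$. Hence $\INT$ is compact. For $r<s$ the open $P(s-f)$
witnesses that $P(f-s)$ is well inside $P(f-r)$. So the $P(f-r)$ with
$0\le r\le s$ form a scale between $P(f-s)$ and $P(f)$, and Cont gives complete
regularity.
\end{proof}

\subsection{The locale of valuations}

We abbreviate $\mu(D(f-r))$ to $\mu(f>r)$.

\begin{definition}
A \emph{valuation} is a monotone modular map $\mu$ from $\Spec(R)$ to the lower
reals, with $\mu(\bot)=0$ and $\mu(\top)=1$, which is \emph{continuous}:
$\mu(a>0)\le\sup_{s>0}\mu(a>s)$.
\end{definition}

The theory $\VAL$ has generators $[p<\mu(x)]$, for $x$ in $\Spec(R)$, and its
axioms spell out this definition. They are geometric, since $p<u+v$ means
$\bigvee_{q+r=p}(q<u\wedge r<v)$.

\subsection{The two translations}

\subsubsection*{The valuation of an integral}

Following~\cite{CS}, for an integral $I$ we put
\[
 \mu_I(D(a)):=\sup_{n\ge1}I(\tau(na)).
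\]
As a translation of $\VAL$ into $\INT$, this is
\begin{equation}\label{eq:tr1}
 [p<\mu(D(a))]\ \mapsto\ \bigvee_{n\ge1}P(\tau(na)-p).
\end{equation}

\subsubsection*{The integral of a valuation}

Call an integer $N\ge1$ a \emph{bound} for $f$ if $|f|\le N-1$. For a valuation
$\mu$ we define the lower reals
\[
 S(f):=-N+\sum_{-N<k\le N}\mu(f>k),\qquad
 I_\mu(f):=\sup_{n\ge0}\,2^{-n}S(2^nf),
\]
where $N$ is any bound for $f$. The bound does not matter: passing from $N$ to
$N+1$ adds the terms $-1$, $\mu(f>-N)=1$ and $\mu(f>N+1)=0$. As a translation of
$\INT$ into $\VAL$, this is
\begin{equation}\label{eq:tr2}
 P(f)\ \mapsto\ \bigvee_{n,N,(p_k)}\ \bigwedge_{-N<k\le N}[p_k<\mu(2^nf>k)],
\end{equation}
where $n\ge0$, $N$ is a bound for $2^nf$, and the $p_k$ are rationals with sum
$N$.

The representation theorem, Theorem~\ref{thm:riesz} below, asserts that
\eqref{eq:tr1} and \eqref{eq:tr2} are mutually inverse interpretations.

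\section{Proof of the representation theorem}\label{sec:proof}

\subsection{Modular functionals}

\begin{lemma}[Folding]\label{lem:fold}
Let $F$ be a monotone modular map from $R$ to the lower reals such that $F(0)=0$
and $F(f+r)=F(f)+r$ for all $f$ and all dyadic rationals $r$. Then $F$ is an
integral.
\end{lemma}

\begin{proof}
Fix $a$ and put $\Phi(h)=F(a+h)+F(a-h)$. The join of $a+h$ and $a-h$ is $a+|h|$,
and their meet is $a-|h|$. So for every dyadic $r$,
\[
 \Phi(h)=\Phi(|h|)=\Phi(|h|-r).
\]
If $-2r\le h\le2r$, then $-r\le|h|-r\le r$. Given $h$, take $m\ge0$ with
$|h|\le2^m$, and let $\varepsilon=2^{-n}$. Halving $m+n$ times in this way, we
reach an $h'$ with $\Phi(h')=\Phi(h)$ and $-\varepsilon\le h'\le\varepsilon$.
Both $F(a+h')$ and $F(a-h')$ lie between $F(a)-\varepsilon$ and
$F(a)+\varepsilon$, so
\[
 \Phi(0)-2\varepsilon\le\Phi(h)\le\Phi(0)+2\varepsilon .
\]
As $n$ is arbitrary, $\Phi$ is constant. With $a=(f+g)/2$ we obtain
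\[
 F(f)+F(g)=\Phi\bigl((f-g)/2\bigr)=\Phi(a)=F(f+g)+F(0)=F(f+g).
\]
In particular $F(f)+F(-f)=0$, so $F(f)$ is Dedekind by
Lemma~\ref{lem:dedekind}. Finally $F(1)=F(0)+1=1$.
\end{proof}

\subsection{The two continuous maps}

\begin{lemma}\label{lem:integral}
For every valuation $\mu$, the map $I_\mu$ is an integral.
\end{lemma}

\begin{proof}
We note three properties of $S$, computing in the first two with a bound common
to all the elements involved.
\begin{enumerate}
\item $S$ is monotone and modular. Indeed so is each term $\mu(f>k)$, because
$f\mapsto D(f-k)$ preserves $\vee$ and $\wedge$.
\item $S(0)=-1$, and $S(f+j)=S(f)+j$ for integers $j$. For the former take
$N=1$. For the latter it suffices to treat $j=1$, where the sum gains
$\mu(f>-N)=1$ and loses $\mu(f>N)=0$.
\item $2S(f)\le S(2f)$. Take a bound $N$ for $f$ and the bound $2N$ for $2f$,
and add the inequalities $2\mu(f>k)\le\mu(2f>2k-1)+\mu(2f>2k)$ for $-N<k\le N$.
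\end{enumerate}
By 3 the sequence defining $I_\mu(f)$ is increasing. So $I_\mu$ is monotone and
modular by 1. By 2 we have $I_\mu(0)=0$, and $I_\mu(f+r)=I_\mu(f)+r$ for dyadic
$r$, since $2^nr$ is an integer for all large $n$. Now apply
Lemma~\ref{lem:fold}.
\end{proof}

\begin{lemma}\label{lem:valuation}
For every integral $I$, the map $\mu_I$ is well defined and is a valuation.
\end{lemma}

\begin{proof}
If $D(a)\le D(b)$, then $a^+\le mb^+$ for some $m$, and so
$\tau(na)\le\tau(nmb)$. Hence $\mu_I$ is well defined and monotone. It sends
$D(0)$ to $0$ and $D(1)$ to $1$. Each term of the identity
\[
 \tau(na)+\tau(nb)=\tau(n(a\vee b))+\tau(n(a\wedge b))
\]
increases with $n$, so applying $I$ and taking suprema gives modularity. For all
$n\ge1$ and $\varepsilon>0$ we have
\[
 I(\tau(na))\le I(\tau(na-\varepsilon))+\varepsilon
 \le\mu_I(a>\varepsilon/n)+\varepsilon\le\sup_{s>0}\mu_I(a>s)+\varepsilon,
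\]
which gives continuity.
\end{proof}

\subsection{The homeomorphism}

\begin{theorem}[Riesz representation theorem]\label{thm:riesz}
For every Riesz space $R$ with a strong unit, \eqref{eq:tr1} and \eqref{eq:tr2}
are mutually inverse interpretations between $\VAL$ and $\INT$. Hence the two
locales are homeomorphic, and both are compact and completely regular.
\end{theorem}

\begin{proof}
By Section~\ref{sec:logic}, Proposition~\ref{prop:int} and
Lemmas~\ref{lem:integral} and~\ref{lem:valuation}, it remains to show that
$I_{\mu_I}=I$ and $\mu_{I_\mu}=\mu$.

Let $I$ be an integral. A meet lies below every convex combination of its two
terms, so for $n\ge1$
\[
 na\wedge1\le\tfrac1{n+1}\,na+\tfrac n{n+1}=\tfrac n{n+1}(a+1)\le(a+1)^+ .
\]
Thus $\tau(na)\le\tau(a+1)$, and therefore
\[
 I(\tau(a))\le\mu_I(D(a))\le I(\tau(a+1)).
\]
Put $a=f-k$ and sum over $-N<k\le N$, where $N$ is a bound for $f$. Since
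$\tau(f-k)=(f\wedge(k+1))-(f\wedge k)$, the outer sums telescope to $I(f+N-1)$
and $I(f+N)$. So the sum $S$ formed from $\mu_I$ satisfies
\begin{equation}\label{eq:error}
 I(f)-1\le S(f)\le I(f).
\end{equation}
Replacing $f$ by $2^nf$, dividing by $2^n$ and taking the supremum gives
$I_{\mu_I}=I$.

Let $\mu$ be a valuation. The element
$D(\tau(a)-t)=(D(a-t)\vee D(-t))\wedge D(1-t)$ equals $\top$ for $t<0$, equals
$D(a-t)$ for $0\le t<1$, and equals $\bot$ for $t\ge1$. Hence for $m\ge1$
\[
 S(m\tau(a))=-1+\sum_{0\le k<m}\mu(a>k/m).
\]
Each of these $m$ summands lies between $\mu(a>1)$ and $\mu(a>0)$. Dividing by
$m$ and letting $m$ run through the powers of $2$, we get
\[
 \mu(a>1)\le I_\mu(\tau(a))\le\mu(a>0).
\]
With $na$ in place of $a$ this reads
$\mu(a>1/n)\le I_\mu(\tau(na))\le\mu(a>0)$. By continuity the left side has
supremum $\mu(a>0)$, so $\mu_{I_\mu}=\mu$.
\end{proof}

\section{Related work}

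The theorem, the two theories and the formula for $\mu_I$ are those of Coquand
and Spitters~\cite{CS}, and Lemma~\ref{lem:valuation} is essentially their
argument. For the other direction they build on the Horn--Tarski monoid of
formal sums~\cite{HT}. They extend $\mu$ to simple functions, compare these with
elements of $R$ inside the Boolean algebra generated by $\Spec(R)$, and bring
upper and lower sums together by finding partition points of small mass.
Lemmas~\ref{lem:dedekind}, \ref{lem:fold} and~\ref{lem:integral} take the place
of that development.

Integration by level sets goes back to Choquet~\cite{Choquet}. It was applied to
continuous valuations by Tix~\cite{Tix} and, constructively, to locales by
Vickers~\cite{VickersInt}; our $I_\mu$ is a signed, dyadic form of his lower
integral. Later constructive Riesz theorems were proved by
Vickers~\cite{VickersMonad} and by Bidlingmaier, Faissole and
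Spitters~\cite{BFS}. They do not require compactness, but their integrals take
values in the lower reals, and additivity is obtained by extending the modular
law to finite families of opens. Isaev~\cite{Isaev} has recently developed
integration on Riesz spaces without choice, comparing integrals with measures on
Boolean rings rather than with valuations.

Lemma~\ref{lem:fold} has classical ancestors. The idea of deducing subadditivity
of a functional from submodularity is Choquet's~\cite{Choquet}; see also
K\"onig~\cite{Konig}. The closest result is that of Marinacci and
Montrucchio~\cite{MM}, who show that on certain Riesz spaces translation
invariant supermodular functionals are concave. Applied to $F$ and $-F$, this
gives classically the real-valued case of the lemma on those spaces. The same
two moves on pairs underlie the midpoint convexity of L-convex functions on
$\mathbb{Z}^n$~\cite{FM,Murota}. Lemma~\ref{lem:dedekind} is folklore, and
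cutting $f$ into the slices $\tau(f-k)$ is a familiar step in classical proofs
of the Riesz theorem. What we add is the halving argument, which works for lower
reals on any Riesz space with strong unit, and the observation that it removes
both obstacles in the theorem of~\cite{CS} at once.

\section{Conclusions}

The simplification comes from a change of order: we prove additivity first, for
lower reals and on all of $R$, and deduce afterwards that the values are
Dedekind. No upper sums or closed sets are needed, and no partition has to be
adapted to $\mu$. Indeed, by \eqref{eq:error} and the theorem, $S(mf)/m$ is
within $1/m$ of $I_\mu(f)$ for every valuation $\mu$, every $f$ and every
$m\ge1$. Continuity of $\mu$ was used only in the last line of the proof, so
every monotone modular $\mu$ on $\Spec(R)$ with $\mu(\bot)=0$ and $\mu(\top)=1$
already has an integral with Dedekind values.

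\end{document}
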